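\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\rU}{\mathrm U}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[LDP for invariant measures of mass exchange processes]
{Large deviations principle for the invariant measures of mass exchange processes without detailed balance}
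\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish a large deviation principle for the invariant measures of a class of conservative Markov processes on a ring. The processes need not be reversible, and their invariant measures are in general unknown. The rate function is a local free energy, determined by the Einstein relation. For linear exchange rules, such as the symmetric random average process, it is the rate function of independent Gamma variables, as predicted in the physics literature. We also show that this prediction fails in the presence of a drift, and that it can fail in dimension three and higher.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec-intro}

We consider $N$ nonnegative masses $\eta_i$, placed on the ring $\Z_N$. Every bond $(i,i+1)$ carries a Poisson clock of rate one. When this clock rings, the two masses are updated according to
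\begin{equation}\label{eq-model}
(\eta_i,\eta_{i+1})\longmapsto\big(\eta_i+J(\eta_i,\eta_{i+1}),\ \eta_{i+1}-J(\eta_i,\eta_{i+1})\big),
\end{equation}
where $J$ is a fresh copy of a given random function.

Our hypotheses on $J$ are listed in Section \ref{sec-prel}. In short, the update preserves order, the mean current is a discrete gradient, and a site is unlikely to give away nearly all of its mass. The reader may keep in mind the linear rules
\begin{equation}\label{eq-linear}
J(a,b)=Bb-Aa,
\end{equation}
where $(A,B)$ is a random vector in $[0,1]^2$. They include the random average process and related chipping models \cite{FF,KG,RM}, the wealth exchange rule with saving \cite{CC}, and the Kipnis--Marchioro--Presutti (KMP) model \cite{KMP}.

The total mass is conserved, and once it is set equal to $mN$ the process has an invariant measure $\mu_N$. Except for special rules, the process is not reversible and there is no formula for $\mu_N$. It is a basic question of non-equilibrium statistical mechanics whether such steady states still have a local free energy, and whether the Einstein relation ties it to the transport coefficients, see \cite{ELS,BDD,MFT}. For linear rules there is a precise prediction. Chatterjee, Pradhan and Mohanty \cite{CPM} deduced from an additivity hypothesis that the mass of a large subsystem is Gamma distributed, whatever the rule. Das, Kundu and Pradhan \cite{DKP} reached the same large deviations through macroscopic fluctuation theory. Both derivations are heuristic.

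Our aim is to answer this question for the processes \eqref{eq-model}, linear or not. We prove that under $\mu_N$ the empirical density satisfies a large deviation principle (LDP), with speed $N$ and rate function
\begin{equation}\label{eq-intro-rate}
\int_0^1\big[f(\rho(x))-f(m)\big]\,dx,\qquad f''=\frac{\Phi'}{\chi}.
\end{equation}
Here $\Phi'$ is the diffusion coefficient and $\chi$ is the mobility. For linear rules with $\bE A=\bE B$ this gives
\begin{equation}\label{eq-kappa}
f(r)=-\kappa\log r,\qquad \kappa=\frac{\bE\,[A(1-A)+B(1-B)]}{\bE\,(A-B)^2},
\end{equation}
so that the whole rate function is determined by the first two moments of the rule. We also identify \eqref{eq-intro-rate} with the quasi-potential of the skeleton equation
\begin{equation}\label{eq-skeleton}
\psi_t=\Phi(\psi_x)_x+2\chi(\psi_x)\,p,
\end{equation}
where $\psi$ is a primitive of the density and $p$ is a control. That is, \eqref{eq-intro-rate} is the least energy $\iint\chi(\psi_x)p^2$ needed to drive the flat profile to $\rho$.

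The plan of the proof comes from the work of Brze\'zniak and Cerrai \cite{BC} on the two dimensional Navier--Stokes equations with small noise, which builds on \cite{Sowers,CR}. There, an unknown invariant measure is controlled by the exponential of a Lyapunov function, and the lower bounds follow from invariance, by steering the system along the skeleton equation. In our setting the velocity field is replaced by the primitive of the density, and the noise intensity by $1/N$. The upper bounds in \cite{BC} rest on a uniform LDP for the trajectories, which we do not have. We sharpen the exponential estimate instead, until it yields the upper bounds by itself. To this end we add to the quadratic Lyapunov function a regularization of the quasi-potential, obtained by inf-convolution with a logarithmic barrier. This construction is the main new ingredient. It makes large concentrations of mass dissipative, so that no super-exponential replacement estimate is needed.

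For particle systems, the passage from dynamic to static large deviations was carried out by Bodineau and Giacomin \cite{BG} for exclusion processes. The underlying dynamic theory \cite{KOV} needs an explicit reference measure with light tails. Exponential tails are already a serious obstacle for the KMP model, whose bulk dynamics is reversible, see \cite{BGL} and the discussion in \cite{CFFGR}. Heydecker \cite{Hey} has recently found pathological trajectories of finite cost for that model in dimension $d\ge2$. The closest rigorous static result that we know is due to Carinci, Franceschini, Frassek, Giardin\`a and Redig \cite{CFFGR}. It concerns the integrable harmonic process and starts from an exact formula for the steady state. As far as we know, \eqref{eq-intro-rate} was available for the processes \eqref{eq-model} only when $\mu_N$ is explicit. We borrow several classical tools: Liggett's coupling \cite{Lig}, the combination of local equilibrium with a quadratic energy \cite{Var,FS}, the change of measure of \cite{KOV}, and the use of inf-convolutions for Hamilton--Jacobi equations, as in \cite{FK}.

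Some comments on the hypotheses are in order, because the Gamma prediction is not always true. Theorem \ref{thm-fail} shows that it fails for every linear rule with $\bE A\neq\bE B$. It also fails if a site can hand over all its mass and receive nothing, and it can fail in dimension $d\geq3$ for rules that satisfy all our assumptions. We do not treat dimension two, simultaneous updates of more than two sites, or subsystems of size $o(N)$.

The paper is organized as follows. Section \ref{sec-prel} contains the assumptions, the definition of $\Phi$ and $\chi$, and a local equilibrium lemma. In Section \ref{sec-skeleton} we study the skeleton equation and compute its quasi-potential. The main result, Theorem \ref{thm-main}, is stated in Section \ref{sec-main}. Section \ref{sec-exp} is devoted to the exponential estimates, and Sections \ref{sec-lower} and \ref{sec-upper} to the lower and upper bounds. Three lemmata used in Section \ref{sec-exp} are proved in Section \ref{sec-lemmata}. In Appendix \ref{app-line} we classify the invariant measures on the infinite line, and in Appendix \ref{app-fail} we give the counterexamples.

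\section{Notation and preliminaries}\label{sec-prel}

Let $J:\R_+^2\to\R$ be a random function of class $C^1$ with $J(0,0)=0$. We write $\bP$ and $\bE$ for probability and expectation with respect to $J$ alone, and we set $A=-\partial_aJ$ and $B=\partial_bJ$.

\begin{assumption}\label{ass}
There exist $c_0,\beta>0$ and $C_0\geq1$ such that, for all $a,b\geq0$,
\begin{enumerate}
\item[(A1)] $0\le A(a,b)\le1$ and $0\le B(a,b)\le 1$;
\item[(A2)] $\bE J(a,b)=h(b)-h(a)$, for a function $h$ with $h(0)=0$ and $h'\geq c_0$;
\item[(A3)] $\bE\,(1-A(a,b))^{-\beta}\le C_0$ and $\bE\,(1-B(a,b))^{-\beta}\le C_0$;
\item[(A4)] $\bE J(a,a)^2\geq c_0a^2$.
\end{enumerate}
\end{assumption}

A linear rule satisfies Assumption \ref{ass} as soon as (A3) holds, $\bE A=\bE B$ and $\bP(A\neq B)>0$. For a nonlinear example, let $J$ be equal to $\phi(b)$ or to $-\phi(a)$, with probability $1/2$ each, where $\phi(0)=0$ and $0<\inf\phi'\le\sup\phi'<1$.

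Assumption \ref{ass} is in force everywhere, except in Theorem \ref{thm-fail}. Unless we say otherwise, $c$ and $C$ are positive constants depending only on $c_0$, $C_0$ and $\beta$. By (A1) we have $h'\le1$ and
\begin{equation}\label{eq-Jorder}
-a\le J(a,0)\le J(a,b)\le J(0,b)\le b,\qquad J(a,0)\le0\le J(0,b).
\end{equation}
Take two points $(a,b)$ and $(a',b')=(a+\delta_0,b+\delta_1)$ in $\R_+^2$, and let $\bar A,\bar B$ be the averages of $A,B$ over the segment joining them. Then
\begin{equation}\label{eq-secant}
\delta J:=J(a',b')-J(a,b)=\bar B\delta_1-\bar A\delta_0 .
\end{equation}
We call $\bar A$ and $\bar B$ \emph{secant coefficients}. Their means are at least $c_0$, and by convexity they satisfy (A3). Since $\bE[\bar A(1-\bar A)]\geq\eps(c_0-C_0\eps^\beta)$ for all $\eps>0$, we get
\begin{equation}\label{eq-AA}
\bE[\bar A(1-\bar A)]\geq c,\qquad \bE[\bar B(1-\bar B)]\geq c .
\end{equation}
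Hence, if $\delta_0,\delta_1\geq0$,
\begin{equation}\label{eq-diss}
\begin{split}
&\delta_0\big(h(a')-h(a)\big)+\delta_1\big(h(b')-h(b)\big)-\bE(\delta J)^2\\
&\qquad=\bE\big[\bar A\delta_0^2+\bar B\delta_1^2-(\bar B\delta_1-\bar A\delta_0)^2\big]\geq c\,(\delta_0^2+\delta_1^2).
\end{split}
\end{equation}
We define
\[
q(a,b)=\tfrac12\,\bE J(a,b)^2,\qquad e(a,b)=\tfrac12\big(ah(a)+bh(b)\big)-q(a,b).
\]
Both functions lie between $c(a^2+b^2)$ and $a^2+b^2$. For $e$ the lower bound is a case of \eqref{eq-diss}. For $q$ it holds because $\sqrt{2q}\geq c_0|b-a|$ by (A2), while $\sqrt{2q}\geq\sqrt{c_0}\,a-|b-a|$ by (A1) and (A4).

On the ring, as well as on $\Z$, the generator is
\[
LF(\eta)=\sum_i\bE\,\nabla_iF(\eta),
\]
where $\nabla_iF$ is the increment of $F$ under the update \eqref{eq-model}. A \emph{test function} is a bounded Lipschitz function of finitely many coordinates, and $\tau_i$ is the shift by $i$. Let $\cS$ be the set of shift invariant probability measures $\mu$ on $\R_+^\Z$ such that $\mu(\eta_0^2)<\infty$ and $\mu(LF)=0$ for all test functions $F$. Under such a measure the density $\lim_n n^{-1}(\eta_1+\dots+\eta_n)$ exists almost surely. The following result is proved in Appendix \ref{app-line}.

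\begin{proposition}\label{prop-line}
For every $r\geq0$ there is exactly one $\nu_r\in\cS$ whose density is almost surely equal to $r$. It is ergodic under shifts, and every element of $\cS$ is a mixture of the measures $\nu_r$. The functions
\[
\Phi(r):=\nu_r\big(h(\eta_0)\big),\qquad \chi(r):=\nu_r\big(q(\eta_0,\eta_1)\big)
\]
satisfy
\begin{equation}\label{eq-twopoint}
\nu_r\big(\eta_0h(\eta_0)\big)-\chi(r)=\tfrac12\,\nu_r\big(\eta_0h(\eta_1)+\eta_1h(\eta_0)\big)=r\,\Phi(r).
\end{equation}
For $r\le r'$, there is a shift invariant coupling of $\nu_r$ and $\nu_{r'}$ such that $\eta\le\eta'$ and $\E(\eta_0'-\eta_0)^2\le C(r'-r)^2$.
\end{proposition}

The last statement and the bounds on $q$ give, for $r\le r'$,
\begin{equation}\label{eq-coeff}
\begin{gathered}
c_0(r'-r)\le\Phi(r')-\Phi(r)\le r'-r,\\
\big|\sqrt{\chi(r')}-\sqrt{\chi(r)}\big|\le C(r'-r),\qquad cr^2\le\chi(r)\le Cr^2 .
\end{gathered}
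\end{equation}

Let $\T=\R/\Z$. The empirical measure of a configuration on the ring is
\[
\pi^N=\frac1N\sum_{i\in\Z_N}\eta_i\,\delta_{i/N}.
\]
We will reduce everything to the case of total mass $N$, and we denote by $\Sigma_N$ the corresponding compact set of configurations.

Let $\cU$ be the set of right-continuous nondecreasing functions $u:\R\to\R$ such that $u(x)-x$ is $1$-periodic and has mean zero. Note that $|u(x)-x|\le1$. We use on $\cU$ the distance given by the norm $\|\cdot\|$ of $L^2(0,1)$. Then $\cU$ is compact, and $u\mapsto du$ is a homeomorphism from $\cU$ onto the probability measures on $\T$, with the weak topology. We identify these two spaces. The \emph{height function} of $\eta\in\Sigma_N$ is the element $u\in\cU$ with $du=\pi^N$. It takes a constant value $u_i$ on the cell $[i/N,(i+1)/N)$, and $u_i-u_{i-1}=\eta_i/N$. The update \eqref{eq-model} adds $J/N$ to $u_i$ and then subtracts the constant $J/N^2$ from $u$.

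\begin{lemma}\label{lem-local}
Let $\eta^N$ be a random element of $\Sigma_N$, with height function $u^N$, and let $\zeta^N$ be a random element of a fixed compact metric space. Let $i$ be uniform on $\Z_N$ and independent of $(\zeta^N,\eta^N)$. Suppose that, for every test function $F$,
\begin{equation}\label{eq-localhyp}
\sup_N\E\,(\eta^N_i)^2<\infty,\qquad \lim_{N\to\infty}\E\,LF(\tau_i\eta^N)=0.
\end{equation}
Then the laws of $(\zeta^N,u^N,i/N,\tau_i\eta^N)$ are tight, and every limit $(\zeta,u,x,\eta)$ has the following properties, where $r$ denotes the density of $\eta$.
\begin{enumerate}
\item The point $x$ is uniform on $\T$ and independent of $(\zeta,u)$, and $\E r^2<\infty$.
\item Given $(\zeta,u,x,r)$, the law of $\eta$ is $\nu_r$.
\item Almost surely $u\in H^1_{\rm loc}(\R)$, and $\E[r\,|\,\zeta,u,x]=u'(x)$.
\end{enumerate}
Moreover, $u^N_i$ converges in law to $u(x)$, jointly with the other variables.
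\end{lemma}

\begin{proof}
Tightness and (1) are clear, and the law of $\eta$ belongs to $\cS$. By Proposition \ref{prop-line}, $n^{-1}\sum_{j=1}^nF(\tau_j\eta)\to\nu_r(F)$ almost surely. The law of $(\zeta,u,x,r,\eta)$ does not change if we shift $\eta$ alone, and (2) follows.

For every continuous function $\varphi$ we have
\[
\E\big[\varphi(\zeta^N,u^N,i/N)\,\eta_i^N\big]=\E\int_\T\varphi(\zeta^N,u^N,y)\,du^N(y).
\]
By uniform integrability and (2), in the limit $\E[\varphi(\zeta,u,x)r]=\E\int\varphi(\zeta,u,y)\,du(y)$. This proves (3). Finally, a sequence in $\cU$ that converges to a continuous function does so uniformly, and this gives the last assertion.
\end{proof}

\section{The skeleton equation}\label{sec-skeleton}

We define the free energy $f$ by
\begin{equation}\label{eq-f}
f'(r)=-\int_r^\infty\frac{\Phi'(s)}{\chi(s)}\,ds,\qquad f(1)=0.
\end{equation}
By \eqref{eq-coeff}, $cr^{-2}\le f''(r)\le Cr^{-2}$ almost everywhere. Thus $f$ is convex and decreasing, $f(0)=+\infty$, and $f(r)/r\to0$ as $r\to\infty$. For every positive Lipschitz function $\rho$ on $\T$, the chain rule gives
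\begin{equation}\label{eq-chain}
\Phi(\rho)_x=\chi(\rho)\,f'(\rho)_x\qquad\text{almost everywhere}.
\end{equation}
If $\pi$ is a measure on $\T$ of mass $m>0$, and $\rho$ is the density of its absolutely continuous part, we set
\[
I_m(\pi)=\int_\T\big[f(\rho(x))-f(m)\big]\,dx\in[0,\infty],\qquad I:=I_1.
\]

Let $k_\eps$ be the heat kernel on $\T$. The map $\pi\mapsto I(k_\eps*\pi)$ is continuous, and $I(k_\eps*\pi)\le I(\pi)$, since $f$ is decreasing and convex. Moreover, $k_\eps*\pi\to\rho$ almost everywhere. For $\delta>0$ the function $f(r)+\delta r$ is bounded below, so that Fatou's lemma gives $\liminf_\eps I(k_\eps*\pi)+\delta\geq I(\pi)$. Therefore
\begin{equation}\label{eq-Isup}
I(\pi)=\sup_{\eps>0}I(k_\eps*\pi),
\end{equation}
and $I$ is lower semicontinuous. As $\cU$ is compact, $I$ has compact level sets.

We say that a path $\psi:[0,T]\to\cU$ is \emph{regular} if $\psi(0)=\id$, $\psi_x>0$, and $\psi$ is smooth on each strip $[t_j,t_{j+1}]\times\R$ of some finite partition of $[0,T]$. Such a path solves \eqref{eq-skeleton} for a unique bounded control $p$, whose energy is
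\[
S_T(\psi)=\int_0^T\!\!\int_\T\frac{\big(\psi_t-\Phi(\psi_x)_x\big)^2}{4\chi(\psi_x)}\,dx\,dt .
\]
The quasi-potential is the lower semicontinuous function
\[
\rU(u)=\lim_{\delta\downarrow0}\ \inf\big\{S_T(\psi):\ T>0,\ \psi\text{ regular},\ \|\psi(T)-u\|<\delta\big\}.
\]

\begin{proposition}\label{prop-qp}
We have $\rU=I$.
\end{proposition}

\begin{proof}
Along a regular path, \eqref{eq-chain} gives
\[
\frac{d}{dt}I(\psi(t))=-\int_\T\frac{\Phi(\psi_x)_x\,\psi_t}{\chi(\psi_x)}\,dx\le\int_\T\frac{(\psi_t-\Phi(\psi_x)_x)^2}{4\chi(\psi_x)}\,dx .
\]
Hence $I(\psi(T))\le S_T(\psi)$, and $I\le\rU$ by lower semicontinuity.

In view of \eqref{eq-Isup}, it suffices to prove that $\rU(u)\le I(u)$ when $\rho=u'$ is smooth, with values in some $[r_1,r_2]\subset(0,\infty)$. Let $\tilde\Phi$ be a smooth function with $c_0\le\tilde\Phi'\le1$. The uniformly parabolic problem $\varrho_t=\tilde\Phi(\varrho)_{xx}$, $\varrho(0)=\rho$, has a global smooth solution with values in $[r_1,r_2]$. Let $g\geq0$ be bounded and Borel on this interval, and let $\Lambda''=g$, $\Lambda(1)=\Lambda'(1)=0$. By differentiating $\int\Lambda(\varrho)\,dx$ in time we obtain
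\begin{equation}\label{eq-entropies}
\int_0^\infty\!\!\int_\T g(\varrho)\,\tilde\Phi'(\varrho)\,\varrho_x^2\,dx\,dt\le\int_\T\Lambda(\rho)\,dx\le(r_2-r_1)\,\|g\|_{L^1(r_1,r_2)}.
\end{equation}
For $g=f''$ the middle term equals $I(u)$. The choice $g=1$ shows that $\|\varrho(T)-1\|_{H^1}$ is arbitrarily small for suitable $T$.

Consider the regular path whose density first moves linearly from $1$ to $\varrho(T)$ in unit time, and then follows $\varrho$ backwards until it reaches $\rho$. The cost of the first part is $O(\|\varrho(T)-1\|_{H^1}^2)$. The cost of the second part is
\[
\int_0^T\!\!\int_\T\frac{(\tilde\Phi'+\Phi')^2}{4\chi}(\varrho)\,\varrho_x^2\,dx\,dt
=\int_0^T\!\!\int_\T\Big[f''\tilde\Phi'+\frac{(\tilde\Phi'-\Phi')^2}{4\chi}\Big](\varrho)\,\varrho_x^2\,dx\,dt .
\]
By \eqref{eq-entropies}, this is at most $I(u)+O\big(\|\tilde\Phi'-\Phi'\|^2_{L^2(r_1,r_2)}\big)$. The implied constants do not depend on $\tilde\Phi$ or $T$, so both errors can be made arbitrarily small.
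\end{proof}

\section{LDP for mass exchange processes on a ring}\label{sec-main}

Fix $m>0$. For each $N$, let $\mu_N$ be any invariant probability measure of the process \eqref{eq-model} with total mass $mN$. One exists, because the process is Feller and its state space is compact. Our main result is the following.

\begin{theorem}\label{thm-main}
Under Assumption \ref{ass}, the laws of $\pi^N$ under $\mu_N$ satisfy a large deviation principle with speed $N$ and rate function $I_m$. That is, for every weakly open set $O$ and every weakly closed set $\mathcal C$ of measures of mass $m$ on $\T$,
\begin{align*}
\liminf_{N\to\infty}\frac1N\log\mu_N(\pi^N\in O)&\geq-\inf_OI_m,\\
\limsup_{N\to\infty}\frac1N\log\mu_N(\pi^N\in\mathcal C)&\le-\inf_{\mathcal C}I_m .
\end{align*}
\end{theorem}

If we divide all masses by $m$, the rule becomes $J(ma,mb)/m$, which again satisfies Assumption \ref{ass}. Its coefficients are $\Phi(mr)/m$ and $\chi(mr)/m^2$, and its free energy is $f(mr)-f(m)$. Hence we take $m=1$ in the proofs.

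\begin{corollary}\label{cor-gamma}
Consider a linear rule \eqref{eq-linear} such that $\bE A=\bE B$, $\bP(A\ne B)>0$, and $1-A$ and $1-B$ have a finite moment of some negative order. Then Theorem \ref{thm-main} holds with
\[
I_m(\pi)=-\kappa\int_\T\log\frac{\rho(x)}m\,dx,
\]
where $\kappa$ is given by \eqref{eq-kappa}.
\end{corollary}

\begin{proof}
Let $D=\bE A$, so that $h(a)=Da$ and $\Phi(r)=Dr$. Let $v$ be the variance of $\eta_0$ under $\nu_r$. By \eqref{eq-twopoint}, $\chi(r)=Dv$ and $\nu_r(\eta_0\eta_1)=r^2$. The definition of $\chi$ then reads
\[
2Dv=r^2\,\bE(A-B)^2+v\,\bE(A^2+B^2).
\]
Thus $v=r^2/\kappa$ and $f''(r)=\kappa/r^2$.
\end{proof}

\begin{remark}
In the symmetric random average process, $(A,B)$ equals $(U,0)$ or $(0,U)$ with probability $1/2$ each, and $\kappa=\bE U/\bE U^2-1$. In the rule of \cite{CC} with saving propensity $\lambda\in[0,1)$, we have $(A,B)=(1-\lambda)(1-U,U)$ with $U$ uniform, and $\kappa=(1+2\lambda)/(1-\lambda)$. This is the shape parameter proposed on numerical grounds in \cite{PCK} for the mean field version of that model.
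\end{remark}

The next statement is the additivity property for a macroscopic subsystem. It is proved in Section \ref{sec-upper}.

\begin{corollary}\label{cor-add}
Let $0<\alpha<1$. Under $\mu_N$, the average of $\eta_1,\dots,\eta_{\lfloor\alpha N\rfloor}$ satisfies a large deviation principle with speed $\alpha N$. The rate function is
\[
f(r)-f(m)+\frac{1-\alpha}{\alpha}\Big[f\Big(\frac{m-\alpha r}{1-\alpha}\Big)-f(m)\Big]
\]
for $0<r<m/\alpha$, and is infinite otherwise.
\end{corollary}

As $\alpha\to0$, this function tends to $f(r)-f(m)-f'(m)(r-m)$. For linear rules the limit is $\kappa\,(r/m-1-\log(r/m))$, the Cram\'er function of the Gamma law with shape $\kappa$ and mean $m$.

Finally, we record three situations in which the Gamma law is false. The proofs are in Appendix \ref{app-fail}.

\begin{theorem}\label{thm-fail}
Consider a linear rule \eqref{eq-linear} with $m=1$, and any choice of invariant measures. The large deviation upper bound with rate function $-\kappa\int\log\rho$ fails in each of the following cases.
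\begin{enumerate}
\item On the ring, for every $\kappa>0$, if $\bE A\neq\bE B$.
\item On the ring, for every $\kappa>0$, if $\bP(A=1,B=0)>0$.
\item On $\Z_N^d$ with $d\geq3$, at speed $N^d$ and with $\kappa$ given by \eqref{eq-kappa}, for some reflection symmetric rules satisfying Assumption \ref{ass}.
\end{enumerate}
\end{theorem}

\section{Exponential estimates}\label{sec-exp}

Fix a small $\ell\in(0,1/4)$. Constants that depend on $\ell$ are denoted by $c_\ell$ and $C_\ell$. We set
\[
\vartheta=1-\sqrt\ell,\qquad M=|f'(\ell)|/\ell .
\]
Let $\tilde f\in C^1(\R)$ be equal to $f$ on $[\ell,1/\ell]$, with $\tilde f''=1$ outside this interval. We choose a smooth function $G:\R\to\R_+$ such that
\begin{equation}\label{eq-G}
\begin{gathered}
G=0\ \text{ on }(-\infty,\ell],\qquad G''>0\ \text{ on }(\ell,\infty),\qquad G(2\ell)>M+1,\\
(G')^2\le\ell\,G''\ \text{ on }\{G\le M+1\}.
\end{gathered}
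\end{equation}
To construct it, take a smooth $Y$ with $Y=1$ on $(-\infty,\ell]$, $Y''<0$ on $(\ell,\infty)$ and $Y(2\ell)=0$. Let $G=-\ell\log Y$ until this function reaches $M+2$, and continue it smoothly with $G''>0$.

For $u\in\cU$, and for $\psi\in H^1_{\rm loc}(\R)$ such that $\psi(x)-x$ is $1$-periodic, we define
\[
\cF(u,\psi)=\int_0^1\Big[\vartheta\tilde f(\psi'(x))+G\big(u(x-\ell)-\psi(x)\big)+G\big(\psi(x)-u(x+\ell)\big)\Big]dx .
\]
Our Lyapunov function is
\begin{equation}\label{eq-V}
V_\ell(u)=\inf_\psi\cF(u,\psi)+\frac\ell2\,\|u-\id\|^2 .
\end{equation}
By Jensen's inequality $\cF\geq0$, and clearly $V_\ell(\id)=0$. We also regard $V_\ell$ as a function on $\Sigma_N$, through the height function.

\begin{theorem}\label{thm-exp}
For every sufficiently small $\ell$,
\[
\lim_{N\to\infty}\frac1N\log\int e^{NV_\ell}\,d\mu_N=0 .
\]
In particular, $\mu_N(\|u-\id\|>\delta)\to0$ for every $\delta>0$.
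\end{theorem}

The proof relies on three lemmata, which we state now and prove in Section \ref{sec-lemmata}. The first one says that the minimizers in \eqref{eq-V} are regular, uniformly in $u$.

\begin{lemma}\label{lem-min}
The infimum in \eqref{eq-V} is attained. Every minimizer satisfies $\ell\le\psi'\le1/\ell$ and, for all $x$,
\begin{equation}\label{eq-barrier}
G\big(u(x-\ell)-\psi(x)\big)\le M,\qquad G\big(\psi(x)-u(x+\ell)\big)\le M .
\end{equation}
If we set $\alpha_+=G'(u(\cdot-\ell)-\psi)$ and $\alpha_-=G'(\psi-u(\cdot+\ell))$, then
\begin{equation}\label{eq-EL}
\vartheta\,\big(f'(\psi')\big)'=\alpha_--\alpha_+,\qquad\alpha_+\alpha_-=0 .
\end{equation}
Moreover, $|\psi''|\le C_\ell$, and the set $\cK$ of all pairs $(u,\psi)$, with $\psi$ a minimizer for $u$, is compact in $\cU\times C^1([0,1])$.
\end{lemma}

It follows from \eqref{eq-G} and \eqref{eq-barrier} that $u(x-\ell)-2\ell\le\psi(x)\le u(x+\ell)+2\ell$. Hence, for $(u,\psi)\in\cK$,
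\begin{equation}\label{eq-close}
\|\psi-u\|_{L^1(0,1)}\le4\ell,\qquad V_\ell(u)\geq\vartheta\,I(d\psi).
\end{equation}
With $(u,\psi)\in\cK$ we associate the function
\[
H(x,v)=G\big(v-\psi(x+\ell)\big)+G\big(\psi(x-\ell)-v\big)+\frac\ell2\,(v-x)^2 .
\]
Let $\tilde u\in\cU$ and $s\in\R$. If we use $\psi-s$ as a competitor for $\tilde u$, and recall that $\tilde u-\id$ has mean zero, we find
\begin{equation}\label{eq-dom}
V_\ell(\tilde u)-V_\ell(u)\le\int_0^1\big[H(x,\tilde u(x)+s)-H(x,u(x))\big]\,dx .
\end{equation}
In particular, $V_\ell$ is Lipschitz continuous with respect to the $L^1$ norm.

The second lemma estimates the function $\Theta:=e^{-NV_\ell}Le^{NV_\ell}$.

\begin{lemma}\label{lem-micro}
Let $\ell$ be sufficiently small and $N\geq C_\ell$. Let $\eta\in\Sigma_N$ have height function $u$, and let $(u,\psi)\in\cK$. Then there are numbers $Z_i$, continuous in $(\eta,\psi)$, such that
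\begin{equation}\label{eq-Z}
N\Theta(\eta)\le\frac1N\sum_iZ_i,\qquad Z_i\le C_\ell\,\eta_i-c_\ell\,\eta_i^2 .
\end{equation}
Moreover, as $N\to\infty$, uniformly for $\eta_i$ and $\eta_{i+1}$ in bounded sets,
\begin{equation}\label{eq-Zexp}
\begin{split}
Z_i={}&-(H_{xv}+\eta_iH_{vv})\,h(\eta_i)\\
&+(H_{vv}+H_v^2)\big[q(\eta_i,\eta_{i+1})+q(0,\eta_i)-q(0,\eta_{i+1})\big]+o(1),
\end{split}
\end{equation}
where the derivatives of $H$ are evaluated at $(i/N,u_i)$.
\end{lemma}

The third lemma says that $V_\ell$ is a strict subsolution of the Hamilton--Jacobi equation associated with \eqref{eq-skeleton}, even if the density oscillates.

\begin{lemma}\label{lem-macro}
Let $\ell$ be sufficiently small, and let $(u,\psi)\in\cK$ with $u\in H^1_{\rm loc}(\R)$. Let $x$ be uniform on $\T$, and let $r\geq0$ be a square integrable random variable with $\E[r\,|\,x]=u'(x)$. Then
\[
\E\big[H_v^2\,\chi(r)-(H_{xv}+rH_{vv})\,\Phi(r)\big]\le-\frac{c_0\ell}2\,\E(r-1)^2,
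\]
where the derivatives of $H$ are evaluated at $(x,u(x))$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm-exp}]
Let $\hat\mu_N$ be the probability measure proportional to $e^{NV_\ell}\mu_N$. We first check that it satisfies \eqref{eq-localhyp}. Since $\mu_N$ is invariant, $\hat\mu_N(\Theta)=0$. Then \eqref{eq-Z} gives
\[
\hat\mu_N\Big(\frac1N\sum_i\eta_i^2\Big)\le C_\ell,\qquad \hat\mu_N(|\Theta|)=2\hat\mu_N(\Theta^+)\le\frac{C_\ell}N .
\]
Let $F$ be a test function and $\bar F=N^{-1}\sum_jF\circ\tau_j$. Invariance, applied to $e^{NV_\ell}\bar F$, gives
\[
\hat\mu_N\Big(\bar F\,\Theta+L\bar F+\sum_i\bE\big[(e^{N\nabla_iV_\ell}-1)\,\nabla_i\bar F\big]\Big)=0 .
\]
We have $\nabla_i\bar F=O(1/N)$. As $V_\ell$ is Lipschitz in $L^1$, we also have $|N\nabla_iV_\ell|\le C_\ell(\eta_i+\eta_{i+1})/N$. The sum over $i$ is therefore $O(1/N)$, and $\hat\mu_N(L\bar F)\to0$.

Now let $\eta^N$ have law $\hat\mu_N$, and let $\zeta^N$ be a measurably chosen minimizer for $u^N$. Let $(\psi,u,x,\eta)$ be any limit given by Lemma \ref{lem-local}. Then $(u,\psi)\in\cK$ almost surely. For the uniform index $i$, we have $\E Z_i\geq0$ and $Z_i\le C_\ell$, by \eqref{eq-Z}. Hence, by Skorokhod's representation and Fatou's lemma, the limit of the right hand side of \eqref{eq-Zexp} has nonnegative expectation. By Lemma \ref{lem-local}(2) and \eqref{eq-twopoint}, this means that
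\[
0\le\E\big[H_v^2\,\chi(r)-(H_{xv}+rH_{vv})\,\Phi(r)\big].
\]
We apply Lemma \ref{lem-macro} conditionally on $(u,\psi)$, and we conclude that $r=1$ almost surely. Thus $u=\id$.

We have shown that $u^N\to\id$ in $\hat\mu_N$-probability. Since $V_\ell$ is continuous and vanishes at $\id$, for every $\eps>0$ and all large $N$
\[
1\geq\Big(\int e^{NV_\ell}\,d\mu_N\Big)^{-1}=\hat\mu_N\big(e^{-NV_\ell}\big)\geq\tfrac12\,e^{-\eps N}.
\]
This proves the first assertion. The second one follows from Chebyshev's inequality, because $V_\ell(u)\geq\frac\ell2\|u-\id\|^2$.
\end{proof}

\section{Lower bounds}\label{sec-lower}

In view of Proposition \ref{prop-qp}, the lower bound in Theorem \ref{thm-main} is a consequence of the following result.

\begin{theorem}\label{thm-lower}
For every regular path $\psi:[0,T]\to\cU$ and every $\delta>0$,
\[
\liminf_{N\to\infty}\frac1N\log\mu_N\big(\|u-\psi(T)\|<\delta\big)\geq-S_T(\psi).
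\]
\end{theorem}

We will use the entropy inequality: for probability measures $\mathbb P,\mathbb Q$ and an event $E$,
\begin{equation}\label{eq-entineq}
\log\mathbb P(E)\geq-\frac{\Ent(\mathbb Q\,|\,\mathbb P)+\log2}{\mathbb Q(E)} .
\end{equation}

\begin{proof}
We work along a subsequence that realizes the lower limit.

\emph{Step 1. The controlled process.} Fix $K>0$ and set
\[
\theta(z)=\max(-K,\min(z,K)),\qquad q_K=\tfrac12\,\bE[J\theta(J)],\qquad\chi_K(r)=\nu_r\big(q_K(\eta_0,\eta_1)\big).
\]
The function $q_K$ is globally Lipschitz, and by Proposition \ref{prop-line} so is $\chi_K$. Moreover, $\chi_K(r)>0$ for $r>0$, and $\chi_K\uparrow\chi$ as $K\to\infty$. We define a bounded function $p^*$ by
\begin{equation}\label{eq-pstar}
\psi_t=\Phi(\psi_x)_x+2\chi_K(\psi_x)\,p^* .
\end{equation}
Given $\eps\in(0,1)$, we choose a continuous function $p$ on $[0,T]\times\T$ with $\|p\|_\infty\le\|p^*\|_\infty$ and $\|p-p^*\|_{L^2}\le\eps$. In this proof, constants may depend on $\psi$ and $K$, but not on $\eps$ or $N$.

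Let $\mathbb P$ be the law of the process on $[0,T]$, together with its marked clocks, when it starts from $\mu_N$ and time is speeded up by $N^2$. Let $\mathbb Q$ have the same initial law, but let the intensity of the update $J$ at bond $i$ be multiplied by
\[
\lambda_i=1+\frac1N\,p(t,i/N)\,\theta\big(J(\eta_i,\eta_{i+1})\big).
\]
Since $\theta(J)^2\le J\theta(J)$, we have
\begin{equation}\label{eq-ent}
\begin{split}
\frac1N\Ent(\mathbb Q\,|\,\mathbb P)&=N\,\E^{\mathbb Q}\int_0^T\sum_i\bE\,[\lambda_i\log\lambda_i-\lambda_i+1]\,dt\\
&\le\E^{\mathbb Q}\int_0^T\frac1N\sum_ip(t,i/N)^2q_K(\eta_i,\eta_{i+1})\,dt+O(1/N).
\end{split}
\end{equation}

\emph{Step 2. The energy identity.} Let $\psi_i(t)$ be the average of $\psi(t)$ over the $i$-th cell. We set
\[
w_i=u_i-\psi_i,\qquad y_N(t)=\E^{\mathbb Q}\,\frac1{2N}\sum_iw_i(t)^2 .
\]
Then $|w_i|\le2$ and $\sum_iw_i=0$. By Theorem \ref{thm-exp}, $y_N(0)\to0$. An update at bond $i$ changes $\frac12\sum_jw_j^2$ by $w_iJ/N+(1-1/N)J^2/(2N^2)$. Moreover,
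\[
\sum_iNw_i\big(h(\eta_{i+1})-h(\eta_i)\big)=-\sum_ih(\eta_i)\big(\eta_i-\psi_x(t,i/N)+O(1/N)\big).
\]
Using $q\le Ce$, we obtain
\begin{equation}\label{eq-energy}
\begin{split}
y_N'=\E^{\mathbb Q}\,\frac1N\sum_i\Big[&-\big(1+O(1/N)\big)\,e(\eta_i,\eta_{i+1})+\psi_x\,h(\eta_i)\\
&+w_i\big(2p\,q_K(\eta_i,\eta_{i+1})-\psi_t\big)\Big]+O(1/N),
\end{split}
\end{equation}
where $\psi_x$, $\psi_t$ and $p$ are evaluated at $(t,i/N)$. All terms but the first one grow at most linearly in $\eta$. Hence
\[
\int_0^T\E^{\mathbb Q}\,\frac1N\sum_i\eta_i(t)^2\,dt\le C .
\]
If $\bar F$ is the spatial average of a test function, Dynkin's formula gives
\[
\E^{\mathbb Q}\big[\bar F(\eta(T))-\bar F(\eta(0))\big]=N^2\int_0^T\big(\E^{\mathbb Q}L\bar F(\eta(t))+O(1/N)\big)\,dt .
\]
Thus Lemma \ref{lem-local} applies to $\eta^N=\eta(t)$ under $\mathbb Q$, where $\zeta^N=t$ is an independent uniform time in $[0,T]$. We pass to a convergent subsequence, with limit $(t,u,x,\eta)$.

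\emph{Step 3. The limit.} We write $w=u(x)-\psi(t,x)$, $\E_s[\,\cdot\,]=T\,\E[1_{\{t\le s\}}\,\cdot\,]$ and $y(s)=\limsup_Ny_N(s)$. We integrate \eqref{eq-energy} over $[0,s]$, and we use Fatou's lemma for the first term and uniform integrability for the others. As $\nu_r(e)=r\Phi(r)$ by \eqref{eq-twopoint}, this gives
\[
y(s)\le\E_s\big[-(r-\psi_x)\Phi(r)+w\,(2p\chi_K(r)-\psi_t)\big].
\]
By Lemma \ref{lem-local}(3) and an integration by parts,
\[
\E_s[-w\,\Phi(\psi_x)_x]=\E_s[(r-\psi_x)\Phi(\psi_x)].
\]
We insert \eqref{eq-pstar} and get
\begin{align*}
y(s)&\le\E_s\Big[-(r-\psi_x)\big(\Phi(r)-\Phi(\psi_x)\big)+2wp\,\big(\chi_K(r)-\chi_K(\psi_x)\big)\\
&\hspace{2cm}+2w\,\chi_K(\psi_x)(p-p^*)\Big]\\
&\le-\frac{c_0}2\,\E_s(r-\psi_x)^2+C\,\E_sw^2+\eps^2 .
\end{align*}
Since $\E_sw^2=\lim_N2\int_0^sy_N\le2\int_0^sy$, Gronwall's lemma yields
\[
y(T)+\E_T(r-\psi_x)^2\le C\eps^2 .
\]

It follows that the event $E=\{\|u(T)-\psi(T)\|<\delta\}$ satisfies $\liminf_N\mathbb Q(E)\geq1-C\eps^2/\delta^2$. It also follows, from \eqref{eq-ent}, that
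\[
\limsup_{N\to\infty}\frac1N\Ent(\mathbb Q\,|\,\mathbb P)\le\E_T[p^2\chi_K(r)]\le\int_0^T\!\!\int_\T\frac{(\psi_t-\Phi(\psi_x)_x)^2}{4\chi_K(\psi_x)}\,dx\,dt+C\eps .
\]
Because $\mu_N$ is invariant, $\mathbb P(E)=\mu_N(\|u-\psi(T)\|<\delta)$. We apply \eqref{eq-entineq}, and we let first $\eps\to0$ and then $K\to\infty$.
\end{proof}

\section{Upper bounds}\label{sec-upper}

The next result completes the proof of Theorem \ref{thm-main}.

\begin{theorem}\label{thm-upper}
For every closed set $\mathcal C\subset\cU$,
\[
\limsup_{N\to\infty}\frac1N\log\mu_N(u\in\mathcal C)\le-\inf_{\mathcal C}I .
\]
\end{theorem}

\begin{proof}
We may assume that $\mathcal C$ is not empty. Let $u_\ell$ minimize $V_\ell$ over $\mathcal C$, and let $\psi_\ell$ be a corresponding minimizer in \eqref{eq-V}. By Theorem \ref{thm-exp} and Chebyshev's inequality, the upper limit is at most $-V_\ell(u_\ell)$ for all small $\ell$. Along some sequence $\ell\to0$, the functions $u_\ell$ converge to some $u\in\mathcal C$. By \eqref{eq-close}, $d\psi_\ell\to du$ weakly and
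\[
\liminf_\ell V_\ell(u_\ell)\geq\liminf_\ell\,(1-\sqrt\ell)\,I(d\psi_\ell)\geq I(u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-add}]
Let $R(r)$ denote $\alpha$ times the stated rate function, and let $\bar\eta$ be the average in question, which is bounded uniformly in large $N$. For $0<r<m/\alpha$, the measure with density $r$ on $(0,\alpha)$ and $(m-\alpha r)/(1-\alpha)$ on $(\alpha,1)$ has no atoms, and $I_m$ takes the value $R(r)$ there. This gives the lower bound.

Let $\Gamma\subset\R$ be compact. For large $N$, the condition $\bar\eta\in\Gamma$ forces $\pi^N$ into any prescribed neighbourhood of the compact set
\[
\big\{\pi:\ \pi((0,\alpha))\le\alpha r\le\pi([0,\alpha])\text{ for some }r\in\Gamma\big\}.
\]
On this set $I_m\geq\inf_\Gamma R$, by Jensen's inequality on each of the two arcs and the monotonicity of $f$. The upper bound follows, since $I_m$ is lower semicontinuous.
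\end{proof}

\section{Proof of Lemmata \ref{lem-min}, \ref{lem-micro} and \ref{lem-macro}}\label{sec-lemmata}

\begin{proof}[Proof of Lemma \ref{lem-min}]
The functional $\cF(u,\cdot)$ is convex, continuous and coercive in $H^1$, so it has a minimizer $\psi$. The Euler--Lagrange equation is $\vartheta(\tilde f'(\psi'))'=\alpha_--\alpha_+$, and it shows that $\psi'$ is Lipschitz. The periodic sets
\[
E_+=\{\alpha_+>0\}=\{\psi<u(\cdot-\ell)-\ell\},\qquad E_-=\{\alpha_->0\}=\{\psi>u(\cdot+\ell)+\ell\}
\]
are disjoint, because $u$ is monotone. The function $\psi'$ is nondecreasing on every interval that avoids $E_+$, and nonincreasing on every interval that avoids $E_-$. If one of the two sets is empty, then $\psi'\equiv1$. Suppose that neither is empty.

Let $x_0$ be a minimum point of $\psi'$, and set
\[
x_1=\sup\big(E_+\cap(-\infty,x_0]\big),\qquad x_2=\inf\big(E_-\cap[x_0,\infty)\big).
\]
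By the monotonicity just described, $\psi'$ is constant on $[x_1,x_2]$. We have $\psi(x_1)\le u(x_0)-\ell$, $\psi(x_2)\geq u(x_0)+\ell$ and $x_2-x_1\le2$. Hence $\min\psi'\geq\ell$.

Next, let $x_0$ be a maximum point of $\psi'$, and define $x_1,x_2$ with the roles of $E_+$ and $E_-$ exchanged. Again $\psi'$ is constant on $[x_1,x_2]$. If $y_1\in E_-$, $y_2\in E_+$ and $y_1\le y_2$, then
\[
u(y_1+\ell)<\psi(y_1)\le\psi(y_2)<u(y_2-\ell),
\]
so that $y_2-y_1>2\ell$. Thus $x_2-x_1\geq2\ell$. As $\psi'$ is positive and has mean one, $\max\psi'\le1/(2\ell)$. The bounds on $\psi'$ are proved, and \eqref{eq-EL} follows.

To prove \eqref{eq-barrier}, set $w=u(\cdot-\ell)-\psi$ and suppose that $w(x_0)=b>\ell$. For $x\geq x_0$ we have $w(x)\geq b-(x-x_0)/\ell$. In particular, the interval $[x_0,x_0+\ell(b-\ell))$ lies in $E_+$. We integrate \eqref{eq-EL} over it, and we recall that $f'(\ell)\le f'(\psi')\le0$. This gives
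\[
|f'(\ell)|\geq\int_{x_0}^{x_0+\ell(b-\ell)}G'\Big(b-\frac{x-x_0}\ell\Big)\,dx=\ell\,G(b),
\]
that is $G(b)\le M$. The second inequality in \eqref{eq-barrier} is obtained in the same way, on an interval to the left of $x_0$.

By \eqref{eq-barrier}, the functions $\psi-\id$ and $\alpha_\pm$ are bounded uniformly in $u$. Then so is $\psi''$, by \eqref{eq-EL}. Since $\cF$ is continuous, $\cK$ is closed, and it is compact by the Arzel\`a--Ascoli theorem.
\end{proof}

For Lemma \ref{lem-micro} we need an inequality that holds for masses of any size. It is the reason for the logarithmic shape of $G$.

\begin{lemma}\label{lem-gap}
There exists $\gamma>0$, depending only on $c_0$, $C_0$ and $\beta$, with the following property. Let $0\le d=v_1-v_0\le1$, and let $g\in C^2([v_0,v_1])$ satisfy
\[
2(g')^2\le\gamma g'',\qquad g''\geq\ell,\qquad|g'|\le C_\ell .
\]
If $\bar A$ and $\bar B$ are secant coefficients with the same mean, then
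\[
\bE\,e^{g(v_0+\bar Bd)-g(v_0)}+\bE\,e^{g(v_1-\bar Ad)-g(v_1)}\le2-c_\ell\,d^2 .
\]
\end{lemma}

\begin{proof}
We first show that, if $\gamma\le\beta$ is small enough,
\begin{equation}\label{eq-numeric}
\bE\,(1-\bar B+\bar Be^{-t})^{-\gamma}+\bE\,(1-\bar A+\bar Ae^{t})^{-\gamma}\le2,\qquad t\in\R .
\end{equation}
By symmetry we may take $t\geq0$. Define $t_0$ by $c_0t_0=1+\beta^{-1}\log C_0$. The first term is at most $C_0^{\gamma/\beta}$, by (A3). If $t\geq t_0$, then $1-\bar A+\bar Ae^t\geq e^{\bar At_0}$, so the second term is at most $1-\gamma c_0t_0+\gamma^2t_0^2$. In this case the sum is at most $2-\gamma+C\gamma^2$.

If $t\le t_0$ and $s\in[0,1]$, Taylor's formula gives
\[
\log(1-s+se^{\pm t})\geq\pm st+c\,s(1-s)t^2,\qquad|\log(1-s+se^{\pm t})|\le t .
\]
The terms that are linear in $t$ cancel, since $\bE\bar A=\bE\bar B$. By \eqref{eq-AA}, the sum is at most $2-c\gamma t^2+C\gamma^2t^2$. This proves \eqref{eq-numeric}.

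Now let $Y=\exp(-(g-g(v_0))/\gamma)$. Then $c_\ell\le Y\le C_\ell$ and
\[
Y''=-\gamma^{-1}\big(g''-(g')^2/\gamma\big)Y\le-c_\ell .
\]
Hence $Y(v_0+sd)\geq(1-s)Y(v_0)+sY(v_1)+c_\ell\,s(1-s)d^2$ for $s\in[0,1]$. With $e^{-t}=Y(v_1)/Y(v_0)$, it follows that
\begin{align*}
e^{g(v_0+\bar Bd)-g(v_0)}&\le(1-\bar B+\bar Be^{-t})^{-\gamma}-c_\ell\,\bar B(1-\bar B)d^2,\\
e^{g(v_1-\bar Ad)-g(v_1)}&\le(1-\bar A+\bar Ae^{t})^{-\gamma}.
\end{align*}
We conclude by \eqref{eq-numeric} and \eqref{eq-AA}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-micro}]
Let $H_i(v)$ be the average of $H(\cdot,v)$ over the $i$-th cell, and set
\[
X_i(a,b)=\bE\exp\big\{H_i(u_i+J(a,b)/N)-H_i(u_i)\big\}-1 .
\]
By \eqref{eq-dom}, with $s=J/N^2$, we have $\Theta\le\sum_iX_i(\eta_i,\eta_{i+1})$. We define
\[
Z_i=N^2\big[X_i(\eta_i,\eta_{i+1})+X_{i-1}(0,\eta_i)-X_i(0,\eta_{i+1})\big].
\]
The last two terms cancel in the sum over $i$, which gives the first inequality in \eqref{eq-Z}. For bounded $a$ and $b$, Taylor's formula and (A2) give
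\[
N^2X_i(a,b)=NH_i'(u_i)\big(h(b)-h(a)\big)+\big(H_i''(u_i)+H_i'(u_i)^2\big)\,q(a,b)+o(1).
\]
Since $\psi''$ is bounded, we also have $N(H_i'(u_i)-H_{i-1}'(u_{i-1}))=H_{xv}+\eta_iH_{vv}+o(1)$. This proves \eqref{eq-Zexp}.

It remains to bound $Z_i$ for arbitrary masses. The function
\[
z\mapsto e^{H_i(u_i+z/N)-H_i(u_i)}-1-H_i'(u_i)\,z/N
\]
is convex and nonnegative. By \eqref{eq-Jorder}, its value at $J(a,b)$ is at most the sum of its values at $J(a,0)$ and $J(0,b)$. Since $\bE J(a,b)=\bE J(a,0)+\bE J(0,b)$, we deduce that $X_i(a,b)\le X_i(a,0)+X_i(0,b)$. Therefore
\begin{equation}\label{eq-Zgap}
Z_i\le N^2\big[X_{i-1}(0,\eta_i)+X_i(\eta_i,0)\big].
\end{equation}
If we replace $H_{i-1}$ by $H_i$ in the definition of $X_{i-1}(0,\eta_i)$, the right hand side changes by at most $C_\ell\eta_i$, because $|H_i'-H_{i-1}'|\le C_\ell/N$ on the relevant bounded range.

We now check that $g=H_i$ satisfies the hypotheses of Lemma \ref{lem-gap} on $[u_{i-1},u_i]$. Let $x$ belong to the $i$-th cell and let $v\in[u_{i-1},u_i]=[u(x-1/N),u(x)]$. Then
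\begin{align*}
v-\psi(x+\ell)&\le u(x)-\psi(x+\ell),\\
\psi(x-\ell)-v&\le\psi(x-1/N-\ell)-u(x-1/N)+1/(\ell N).
\end{align*}
By \eqref{eq-barrier}, for $N\geq C_\ell$ both $G$-terms in $H(x,v)$ are at most $M+1$. At most one of them is nonzero, as $\psi$ is increasing. Since $|v-x|\le2$, \eqref{eq-G} gives
\[
H_v^2\le8\ell\,H_{vv},\qquad H_{vv}\geq\ell,\qquad |H_v|\le C_\ell .
\]
By Jensen's inequality these bounds pass to $H_i$. Hence Lemma \ref{lem-gap} applies if $16\ell\le\gamma$.

Finally, for $\eta_i>0$ we have $J(0,\eta_i)=\bar B\eta_i$ and $J(\eta_i,0)=-\bar A\eta_i$, with secant coefficients of common mean $h(\eta_i)/\eta_i$. We take $d=\eta_i/N$ and obtain $Z_i\le C_\ell\eta_i-c_\ell\eta_i^2$ from \eqref{eq-Zgap}. For $\eta_i=0$ the right hand side of \eqref{eq-Zgap} vanishes.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-macro}]
We set
\[
\psi_\pm=\psi(\cdot\pm\ell),\qquad w_\pm=\pm(u-\psi_\pm),\qquad p_\pm=G'(w_\pm),\qquad z=u-\id .
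\]
Then $p_\pm=\alpha_\pm(\cdot\pm\ell)$ and $p_+p_-=0$. At the point $(x,u(x))$ we have
\[
H_v=p_+-p_-+\ell z,\qquad H_{xv}+rH_{vv}=\sum_\pm G''(w_\pm)(r-\psi_\pm')+\ell\,(r-1).
\]
We introduce the nonnegative quantities
\begin{gather*}
P=\int_0^1\chi(\psi')(\alpha_+^2+\alpha_-^2)\,dx,\qquad Q=\E(r-1)^2,\\
D=\sum_\pm\E\big[G''(w_\pm)(r-\psi'_\pm)^2\big].
\end{gather*}

As $\E[r\,|\,x]=u'(x)$, an integration by parts, together with \eqref{eq-chain} and \eqref{eq-EL}, gives
\begin{align*}
\sum_\pm\E\big[G''(w_\pm)(r-\psi_\pm')\Phi(\psi_\pm')\big]&=\int_0^1\big[p_+'\,\Phi(\psi_+')-p_-'\,\Phi(\psi_-')\big]\,dx\\
&=\int_0^1(\alpha_--\alpha_+)\,\big(\Phi(\psi')\big)'\,dx=\frac P\vartheta .
\end{align*}
Since $\E r=1$ and $\Phi'\geq c_0$, it follows that
\begin{equation}\label{eq-drift}
\E\big[(H_{xv}+rH_{vv})\Phi(r)\big]\geq\frac P\vartheta+c_0D+c_0\ell Q .
\end{equation}

On the other hand, by \eqref{eq-coeff} and $|z|\le1$,
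\[
|H_v|\sqrt{\chi(r)}\le\sum_\pm p_\pm\sqrt{\chi(\psi_\pm')}+C\sum_\pm p_\pm|r-\psi_\pm'|+C\ell\,\big(|z|+|r-1|\big).
\]
The first sum has $L^2$ norm $\sqrt P$, because $p_+p_-=0$. By \eqref{eq-barrier} and \eqref{eq-G}, $p_\pm^2\le\ell G''(w_\pm)$. By the Poincar\'e and Jensen inequalities, $\|z\|^2\le\|u'-1\|^2\le Q$. Hence, by the Cauchy--Schwarz inequality,
\[
\E\big[H_v^2\chi(r)\big]\le\big(\sqrt P+C\sqrt{\ell D}+C\ell\sqrt Q\big)^2\le(\vartheta+C\ell)\Big(\frac P\vartheta+c_0D+\frac{c_0\ell}2\,Q\Big).
\]
Here $C$ does not depend on $\ell$, so $\vartheta+C\ell=1-\sqrt\ell+C\ell\le1$ for small $\ell$. We conclude by subtracting \eqref{eq-drift}.
\end{proof}

\appendix

\section{Invariant measures on the line}\label{app-line}

Here we prove Proposition \ref{prop-line}. On any bounded time interval there are, almost surely, infinitely many bonds on either side of the origin whose clocks do not ring. These \emph{silent} bonds cut $\Z$ into finite pieces, so the process on $\R_+^\Z$ is well defined.

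If a test function $F$ depends on $k$ consecutive sites, then $L^nF$ is a test function, and
\[
\|L^nF\|_\infty\le2^n\prod_{j=0}^{n-1}(k+1+2j)\,\|F\|_\infty .
\]
By Taylor's formula, the semigroup acts on $F$ as $\sum_nt^nL^nF/n!$ for $t<1/4$. Hence a probability measure $\mu$ is invariant if and only if $\mu(LF)=0$ for all test functions. This condition is an equality between finite measures. For $\mu\in\cS$ it therefore extends to local Borel functions of at most quadratic growth. The same remarks apply to the \emph{coupled process} $(\eta,\eta')$, in which two configurations use the same clocks and the same copies of $J$.

\emph{Step 1. Ordering.} This step follows \cite{Lig}. Let $\mu,\mu'\in\cS$, and start the coupled process from $\mu\otimes\mu'$. The time averages of its laws are tight. Any limit $\bar\mu$ is invariant and shift invariant, with marginals $\mu$ and $\mu'$. Put $\delta=\eta'-\eta$. By \eqref{eq-secant}, an update of the bond $(0,1)$ acts as
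\[
(\delta_0,\delta_1)\mapsto\big((1-\bar A)\delta_0+\bar B\delta_1,\ \bar A\delta_0+(1-\bar B)\delta_1\big).
\]
This never increases $|\delta_0|+|\delta_1|$. If $\delta_0\delta_1<0$, it decreases this sum with positive probability, since $\bar A<1$ almost surely and $\bE\bar B>0$. By shift invariance, the mean change of the sum equals $\bar\mu(L|\delta_0|)=0$. Thus $\bar\mu(\delta_0\delta_1<0)=0$.

Let $E_k=\{\delta_0\delta_k<0,\ \delta_1=\dots=\delta_{k-1}=0\}$. For $k\geq2$, an update of the bond $(0,1)$ with $\bar A>0$ maps $E_k$ into a translate of $E_{k-1}$. By invariance and induction, $\bar\mu(E_k)=0$ for all $k$. Hence $\bar\mu$-almost surely either $\eta\le\eta'$ or $\eta'\le\eta$.

\emph{Step 2. Uniqueness and ergodicity.} Suppose that $\mu$ and $\mu'$ have almost surely constant densities $r\le r'$. By Step 1 and the ergodic theorem, $\bar\mu(|\delta_0|)=r'-r=\bar\mu(\delta_0)$. Thus $\eta\le\eta'$, and $\eta=\eta'$ if $r=r'$. In particular, $\nu_r$ is unique whenever it exists, and $\Phi$ is strictly increasing on the set of such $r$.

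The mass between two silent bonds is conserved, so the dynamics preserves the density. The conditional laws of any $\mu\in\cS$, given the density, are therefore almost surely in $\cS$. Hence $\mu$ is a mixture of the measures $\nu_r$.

Now take $\mu=\mu'=\nu_r$. Let $F$ be a test function, and let $\bar F$ be the limit of its spatial averages. Since $\bar\mu$ is carried by the diagonal, along some sequence of times
\[
\E\,|\bar F(\eta(t))-\bar F(\eta'(t))|\le\E\,|F(\eta(t))-F(\eta'(t))|\longrightarrow0 .
\]
The variable $\bar F(\eta(t))$ does not change if we alter the marked clocks of finitely many bonds. By Kolmogorov's zero--one law it is a function of $\eta(0)$. So $\bar F(\eta(t))$ and $\bar F(\eta'(t))$ are independent, and both have the law of $\bar F$ under $\nu_r$. It follows that $\bar F$ is constant, and $\nu_r$ is ergodic.

\emph{Step 3. Second moments.} Let $\bar\mu$ be the ordered coupling of $\nu_r$ and $\nu_{r'}$ from Step 2. With $\delta J$ as in \eqref{eq-secant}, we set
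\[
g_k=h(\eta_k')-h(\eta_k),\qquad s=\bar\mu\big(\bE(\delta J)^2\big),\qquad b_k=\bar\mu(\delta_0g_k+\delta_kg_0)-s\,1_{\{k=0\}} .
\]
By (A2), $L\delta_k=g_{k+1}-2g_k+g_{k-1}$. The mean of $L(\delta_0\delta_k)-\delta_0L\delta_k-\delta_kL\delta_0$ equals $2s$ for $k=0$, equals $-s$ for $k=\pm1$, and vanishes otherwise. Hence the identity $\bar\mu(L(\delta_0\delta_k))=0$ reads
\[
b_{k+1}-2b_k+b_{k-1}=0 .
\]
The sequence $b_k$ is bounded, so it is constant. Taking Ces\`aro means, we find
\[
b_k=2(r'-r)\big(\Phi(r')-\Phi(r)\big)\le2(r'-r)^2 .
\]
By \eqref{eq-diss}, $b_0\geq c\,\bar\mu(\delta_0^2)$, and this gives the bound on the coupling. The measure $\nu_0$ is the point mass at the empty configuration, so the choice $r=0$ and $k=0,1$ gives \eqref{eq-twopoint}.

\emph{Step 4. Existence.} Fix $m>0$, and let $\mu_N$ be an invariant measure on the ring with total mass $mN$, averaged over rotations. We repeat the computation of Step 3, with $\eta$ in place of $\delta$. The sequence $b_k$ is harmonic on $\Z_N$, hence equal to its mean $2m\,\mu_N(h(\eta_0))-s/N$. Thus
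\[
\mu_N\big(e(\eta_0,\eta_1)\big)=\tfrac12\,b_0\le m\,\mu_N\big(h(\eta_0)\big)\le m^2 .
\]
In particular the second moments are bounded. A subsequence of the periodic extensions of $\mu_N$ therefore converges to an element $\int\nu_r\,\lambda(dr)$ of $\cS$. By uniform integrability, Fatou's lemma and \eqref{eq-twopoint},
\[
\int r\,\lambda(dr)=m,\qquad\int r\,\Phi(r)\,\lambda(dr)\le m\int\Phi(r)\,\lambda(dr).
\]
This means that $\iint(r-r')(\Phi(r)-\Phi(r'))\,\lambda(dr)\lambda(dr')\le0$. As $\Phi$ is strictly increasing, $\lambda$ is the point mass at $m$. Hence $\nu_m$ exists, and the proof is complete.\qed

\section{Failure of the Gamma law}\label{app-fail}

We prove Theorem \ref{thm-fail}. In each case we start the process from its invariant measure, and we gather a macroscopic mass at an explicit cost. For a linear rule, the expected mass profile, normalized to have total mass one, evolves as the law of a random walk. This walk jumps to the right at rate $\bE A$ and to the left at rate $\bE B$.

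The functional $-\kappa\int\log\rho$ is lower semicontinuous, and it is infinite at the point mass at $0$. For (1) and (2) it is therefore enough to find a constant $C$ such that every neighbourhood $O$ of this point mass satisfies $\mu_N(\pi^N\in O)\geq\frac12e^{-CN}$ for large $N$.

(1) Let $C=2/|\bE A-\bE B|$. With probability $e^{-CN}$ the bond $(0,1)$ is silent up to time $CN$. Conditionally on this event, the walk moves on the segment $\{1,\dots,N\}$ with a nonzero drift. At time $CN$ it lies within $o(N)$ of an endpoint, with probability tending to one, uniformly in its starting point. Both endpoints correspond to $0\in\T$. Hence the conditional probability that $\pi^N\in O$ at time $CN$ tends to one.

(2) For $k=1,\dots,N-1$, we require that during the time interval $[k-1,k]$ the bonds $(0,1)$ and $(k-1,k)$ are silent, while the bond $(k,k+1)$ rings exactly once, with $(A,B)=(1,0)$. These requirements have joint probability at least $e^{-CN}$, for a constant $C$ depending on the rule. By induction, the sites $1,\dots,k$ are empty at time $k$. At time $N-1$ all the mass is at the origin.

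(3) On every edge of $\Z_N^d$, let $(A,B)$ take the values $(\frac12,\frac12)$, $(\frac12,0)$ and $(0,\frac12)$, with probabilities $1-\eps$, $\eps/2$ and $\eps/2$. Assumption \ref{ass} holds, and $\kappa=(2-\eps)/\eps$. Each update preserves the first two moments of uncorrelated masses with mean $1$ and variance $1/\kappa$, so the predicted value of $\kappa$ does not depend on the dimension.

Let $\mathbb Q$ be the law under which the $2d$ edges at the origin always use the outcome in which the origin gives nothing. On $[0,t]$ its relative entropy is $2d\,t\log(2/\eps)$. Under $\mathbb Q$, the walk is absorbed at the origin. It jumps into the origin at rate $\frac12$, and along the other edges at rate $\frac12-\frac\eps4\in[\frac14,\frac12]$. It is thus absorbed no later than a simple random walk with the latter rate. For $d\geq3$, the expected time that a simple random walk on $\Z_N^d$ needs to hit a given point is $O(N^d)$, uniformly in the starting point, see \cite[Chapter 10]{LP}. So the expected absorption time is at most $C_dN^d$, with $C_d$ independent of $\eps$.

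Take $t=4C_dN^d$. At this time the expected fraction of the mass outside the origin is at most $1/4$, and hence $\mathbb Q(\eta_0(t)\geq N^d/2)\geq1/2$. By \eqref{eq-entineq} and invariance,
\[
\liminf_{N\to\infty}\frac1{N^d}\log\mu_N\big(\eta_0\geq N^d/2\big)\geq-16\,d\,C_d\log(2/\eps).
\]
On the closed set $\{\pi:\pi(\{0\})\geq1/2\}$, Jensen's inequality gives $-\kappa\int\log\rho\geq\kappa\log2$. For small $\eps$ this exceeds $16\,d\,C_d\log(2/\eps)$, and the upper bound fails.\qed

\end{document}
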